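\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}

\title[Wolff-thin sets at half density]{An Elementary Proof of the Half-Density Obstruction\\ for Wolff-Thin Sets}
\author{Claude}
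\date{Autonomous unpublished manuscript}
\subjclass[2020]{42A38, 47A30}
\keywords{Fourier uncertainty principle, Wolff thin sets, critical density, weak convergence, harmonic oscillator}

\begin{document}

\begin{abstract}
Wang and Wang recently showed that the uncertainty principle of Shubin, Vakilian, and Wolff fails for thin sets of density $1/2$. More precisely, they showed that the concentration norm for thin sets of densities $\eps_1+\eps_2\le1$ can be arbitrarily close to
\[
\sqrt{\eps_1(1-\eps_2)}+\sqrt{\eps_2(1-\eps_1)}
\]
or larger, using a representation of the free group and the spectral law of two free projections. We give a short proof based only on Plancherel's theorem and the weak convergence of rapidly oscillating functions. It reaches the bound with a single pair of sets, and it applies in every dimension to all bounded continuous testing radii. We also give a short proof of their positive estimate for the radius $\min\{1,\kappa/|x|\}$, which improves the admissible density from $1/(2+64\kappa)$ to $1/(2+16\pi\kappa)$.
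\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

\subsection{The uncertainty principle for thin sets}

For which pairs of sets $E,F\subset\R$ can a function live mostly on $E$ while its Fourier transform lives mostly on $F$? We write
\[
\cF f(\xi)=\widehat f(\xi)=\int_\R e^{-2\pi ix\xi}f(x)\dd x,
\]
and $\norm{\cdot}$ denotes the $L^2$ norm or the corresponding operator norm. Such simultaneous concentration is excluded by an inequality
\begin{equation}\label{eq:UP}
\norm f\le C\bigl(\norm{\one_{E^c}f}+\norm{\one_{F^c}\widehat f\,}\bigr),
\qquad f\in L^2(\R).
\end{equation}
It holds, for example, when both sets have finite measure \cite{AB77}; see \cite{HJ94} for the classical theory.

Shubin, Vakilian, and Wolff \cite{SVW98} replaced finite measure by a local condition. For $\kappa>0$ put
\[
\rho_\kappa(x)=\min\{1,\kappa/|x|\},\qquad \rho_\kappa(0)=1,
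\]
and call $(x-\rho_\kappa(x),x+\rho_\kappa(x))$, $x\in\R$, the \emph{test intervals}. We say that a measurable set $E$ is \emph{$(\eps,\kappa)$-thin} if $|E\cap J|\le\eps|J|$ for every test interval $J$. They proved \eqref{eq:UP}, in every dimension, for $(\eps,1)$-thin sets with $\eps$ small, and they asked whether any $\eps<1$ would do. Kovrizhkin \cite{Kov03} extended their theorem to other pairs of testing radii and raised the same question there. Later developments include a Fourier--Bessel version \cite{GJ11} and applications to observability \cite{LY26}.

Wang and Wang \cite{WW26} gave a negative answer. They take sets on which the phase $mx^2/2$ lies in a given arc modulo one. By means of a ping-pong argument and Gaussian packets approaching the boundary of the upper half-plane, they compare the associated projections with two free projections, whose spectral distribution is known. They also report a Lean formalization in all dimensions, based on the same free-group model. These are the only earlier proofs known to us. The purpose of this paper is to obtain their theorem by a direct induction.

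\subsection{Main results}

We keep the notation of \cite{WW26}. Let $P_E$ be multiplication by $\one_E$, and let $Q_F=\cF^{-1}P_F\cF$. It is standard that \eqref{eq:UP} holds for some $C$ exactly when $\norm{P_EQ_F}<1$. Put
\begin{align*}
\Theta_\kappa(\eps_1,\eps_2)&=\sup\bigl\{\norm{P_EQ_F}:\ E\text{ is $(\eps_1,\kappa)$-thin},\ F\text{ is $(\eps_2,\kappa)$-thin}\bigr\},\\
\eps_c(\kappa)&=\sup\{\eps\in(0,1):\Theta_\kappa(\eps,\eps)<1\}.
\end{align*}
For $a,b\ge0$, let
\[
\Phi(a,b)=\sqrt{a(1-b)}+\sqrt{b(1-a)}\quad\text{if }a+b\le1,
\]
and let $\Phi(a,b)=1$ otherwise. This function is continuous and equals $1$ on the line $a+b=1$.

Our first result is the main theorem of \cite{WW26}, with the addition that one pair of sets suffices.

\begin{theorem}\label{thm:main}
Let $\kappa>0$ and $0<\eps_1,\eps_2<1$. There are an $(\eps_1,\kappa)$-thin set $E$ and an $(\eps_2,\kappa)$-thin set $F$ such that
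$\norm{P_EQ_F}\ge\Phi(\eps_1,\eps_2)$. In particular,
\[
\Theta_\kappa(\eps_1,\eps_2)\ge\Phi(\eps_1,\eps_2).
\]
Hence $\Theta_\kappa(\eps_1,\eps_2)=1$ if $\eps_1+\eps_2\ge1$, and $\eps_c(\kappa)\le1/2$.
\end{theorem}

The proof does not depend on the shape of $\rho_\kappa$ or on the dimension, so it also answers Kovrizhkin's question negatively (Remark~\ref{rem:general}). Unlike the proof in \cite{WW26}, it gives no information about the particular sets defined by quadratic phases.

The second theorem of \cite{WW26} states that $\eps_c(\kappa)\ge1/(2(1+32\kappa))$ for $0<\kappa\le1$. Since $8\pi<32$, it is contained in the next result, whose proof is independent of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:positive}
Let $0<\kappa\le1$ and $M=1+8\pi\kappa$. For $0<\eps_1,\eps_2<1$,
\[
\Theta_\kappa(\eps_1,\eps_2)\le\Phi(M\eps_1,M\eps_2).
\]
In particular, $\eps_c(\kappa)\ge1/(2(1+8\pi\kappa))$.
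\end{theorem}

The two theorems together give
\[
\lim_{\kappa\downarrow0}\Theta_\kappa(\eps_1,\eps_2)=\Phi(\eps_1,\eps_2),
\qquad
\lim_{\kappa\downarrow0}\eps_c(\kappa)=\frac12 .
\]
The second limit is due to Wang and Wang. The first shows that $\Phi$ is the best lower bound valid for all $\kappa$. At the original scale we get $1/53<\eps_c(1)\le1/2$; the exact value is not determined here.

\subsection{Ideas of the proof}

\noindent\textit{The obstruction.} Consider density $1/2$ and start from any unit vector $f_0$.
\begin{enumerate}
\item Multiply $f_0$ by a rapidly oscillating sign to obtain $f_1$. Then $f_0+f_1$ lives on a set of density $1/2$, and $\widehat f_1$ lives far from the origin.
\item Multiply $\widehat f_1$ by a much faster sign to obtain $\widehat f_2$. Then $\widehat f_1+\widehat f_2$ lives on a set of density $1/2$, and $f_2$ lives far from the origin, where $E$ has not yet been chosen.
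\item Continue alternately. The vectors $f_j$ are almost orthonormal, and
\[
(f_0+f_1)+(f_2+f_3)+\cdots=f_0+(f_1+f_2)+(f_3+f_4)+\cdots .
\]
The first grouping places a long partial sum on $E$. The second places its Fourier transform on $F$, except for the two end terms.
\end{enumerate}
For other densities the sign is replaced by a two-valued function of mean zero and variance one.

Normalized centered indicators, and the $2\times2$ blocks in which a projection acts on consecutive vectors, appear in \cite[Appendix~B]{WW26} inside the free-group model. What we add is that one chain of such blocks can be built directly in $L^2(\R)$, choosing the sets along the way. Recursions in which fast oscillation sends each new spectrum far away are a familiar device; a close example is the construction of Nazarov and Olevskii \cite{NO17}. Amit and Olevskii \cite{AO17} use a rapidly oscillating periodic factor to concentrate a function on a thin set.

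\medskip
\noindent\textit{The positive estimate.} As in \cite{SVW98,Kov03}, we split $f$ into a part that is small on $E$ and a part whose Fourier transform is small on $F$. From \cite{WW26} we take the tiling by test intervals, the idea of a Fourier-symmetric splitting modeled on $x^2/(x^2+\xi^2)$, and a variant of the final angle computation (their Lemma~4.5). We replace their anti-Wick operator and its kernel estimates by the resolvent of the harmonic oscillator and an integration by parts. The use of a Poincar\'e-type inequality on short intervals on both sides of the Fourier transform is in the spirit of Kulikov, Nazarov, and Sodin \cite[Section~4]{KNS23}.

\section{Periodic sets and the half-density obstruction}

Throughout this section $\kappa>0$ is fixed.

\subsection{Rapidly oscillating sets}

Given $0<a<1$ and an integer $N\ge1$, put
\[
S_N=\{x\in\R:\dist(Nx,\Z)<a/2\},
\qquad
\sigma_N=\frac{\one_{S_N}-a}{\sqrt{a(1-a)}}.
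\]
The functions $\sigma_N$ are bounded uniformly in $N$, and
\begin{equation}\label{eq:block}
\sqrt a+\sqrt{1-a}\,\sigma_N=a^{-1/2}\one_{S_N}.
\end{equation}

\begin{lemma}\label{lem:osc}
Fix $0<a<\eps<1$, $g\in L^2(\R)$, and $R>0$. As $N\to\infty$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sigma_Ng\to0$ weakly in $L^2(\R)$, and $\norm{\sigma_Ng}\to\norm g$;
\item $\norm{\one_{(-R,R)}\cF^{\pm1}(\sigma_Ng)}\to0$;
\item $S_N\cap(-R,R)$ is $(\eps,\kappa)$-thin for all large $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\one_{S_N}-a$ has period $1/N$, mean zero, and modulus at most one. Hence
\begin{equation}\label{eq:disc}
\bigl||S_N\cap J|-a|J|\bigr|\le1/N
\end{equation}
for every bounded interval $J$. Since step functions are dense in $L^1$, it follows that $\int\sigma_Nh\to0$ for every $h\in L^1(\R)$. This gives the weak convergence in (i). The convergence of norms follows by taking $h=|g|^2$ and using
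\[
\sigma_N^2=1+\frac{1-2a}{\sqrt{a(1-a)}}\,\sigma_N.
\]

If $g\in L^1\cap L^2$, the functions $\cF^{\pm1}(\sigma_Ng)$ are uniformly bounded and tend to zero pointwise, so (ii) follows by dominated convergence. Plancherel's theorem and density extend it to all $g\in L^2$.

Finally, a test interval that meets $(-R,R)$ has length at least $2\rho_\kappa(R+1)$, so \eqref{eq:disc} gives (iii).
\end{proof}

\subsection{An alternating chain}

Fix $0<\eps_1,\eps_2<1$. For $j\ge1$ set
\[
(\eps_j,T_j)=(\eps_1,I)\quad\text{if $j$ is odd},
\qquad
(\eps_j,T_j)=(\eps_2,\cF)\quad\text{if $j$ is even}.
\]
Note that $T_{j+1}T_j^{-1}=\cF^{\pm1}$.

\begin{proposition}\label{prop:chain}
There are an $(\eps_1,\kappa)$-thin set $E$, an $(\eps_2,\kappa)$-thin set $F$, and unit vectors $f_0,f_1,\dots$ in $L^2(\R)$ such that $|\ip{f_i}{f_j}|<1/j$ for $i<j$, and such that the vectors
\[
u_j=\sqrt{\eps_j}\,f_{j-1}+\sqrt{1-\eps_j}\,f_j
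\]
satisfy $u_j-P_Eu_j\to0$ along odd $j$ and $u_j-Q_Fu_j\to0$ along even $j$, in norm.
\end{proposition}

\begin{proof}
Let $f_0$ be any unit vector and let $R_0=0$. Suppose that $f_0,\dots,f_{j-1}$ and $R_{j-1}$ have been chosen, and that $g_j=T_jf_{j-1}$ satisfies
\begin{equation}\label{eq:far}
\norm{\one_{\{|x|<R_{j-1}\}}\,g_j}<1/j.
\end{equation}
For $j=1$ this is trivial. Choose $R_j\ge R_{j-1}+2$ so large that
\begin{equation}\label{eq:annulus}
\norm{\one_{A_j^c}\,g_j}<1/j,
\qquad\text{where }A_j=\{R_{j-1}\le|x|<R_j\}.
\end{equation}
Form $S_N$ and $\sigma_N$ with density $a=a_j:=j\eps_j/(j+1)$, and put
\[
c_j=\norm{\sigma_Ng_j},
\qquad
f_j=c_j^{-1}\,T_j^{-1}(\sigma_Ng_j),
\qquad
G_j=S_N\cap A_j.
\]
By the three parts of Lemma~\ref{lem:osc}, we can fix $N=N_j$ so large that
\begin{enumerate}[label=(\roman*)]
\item $|c_j-1|<1/j$, and $|\ip{f_i}{f_j}|<1/j$ for all $i<j$;
\item $\norm{\one_{\{|x|<R_j\}}\,T_{j+1}f_j}<1/(j+1)$;
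\item $G_j$ is $(\eps_j,\kappa)$-thin.
\end{enumerate}
Property (ii) is \eqref{eq:far} for $j+1$, so the induction continues.

Let
\[
E=\bigcup_{j\text{ odd}}G_j,\qquad F=\bigcup_{j\text{ even}}G_j.
\]
Distinct annuli $A_j$ of the same parity are at distance at least $2$, and test intervals are open and have length at most $2$. So a test interval meets at most one piece of $E$ and at most one piece of $F$. By (iii), both sets have the required thinness.

Since $c_j\to1$ and $a_j-\eps_j\to0$, identity \eqref{eq:block} gives
\[
T_ju_j=\sqrt{\eps_j}\,g_j+c_j^{-1}\sqrt{1-\eps_j}\,\sigma_{N_j}g_j
=a_j^{-1/2}\one_{S_{N_j}}g_j+o(1)
\]
in $L^2$. Together with \eqref{eq:annulus} and $a_j\ge\eps_j/2$, this shows that $\norm{\one_{G_j^c}T_ju_j}\to0$. The last assertion follows, because $G_j\subset E$ for odd $j$ and $G_j\subset F$ for even $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

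Take $E$, $F$, and $u_j$ from Proposition~\ref{prop:chain}. Fix $n\ge1$. For even $k$, put
\[
u=u_{k+1}+u_{k+3}+\dots+u_{k+2n-1},
\qquad
v=u_{k+2}+u_{k+4}+\dots+u_{k+2n}.
\]
Let $k\to\infty$. Then $u-P_Eu\to0$ and $v-Q_Fv\to0$, and the Gram matrix of $f_k,\dots,f_{k+2n}$ tends to the identity. In their defining formulas, two different $u_j$'s share a vector only when they are consecutive: $f_j$ occurs in $u_j$ with coefficient $\sqrt{1-\eps_j}$ and in $u_{j+1}$ with coefficient $\sqrt{\eps_{j+1}}$. Therefore
\[
\norm u^2\to n,\qquad \norm v^2\to n,\qquad
\ip uv\to n\sqrt{\eps_2(1-\eps_1)}+(n-1)\sqrt{\eps_1(1-\eps_2)}.
\]
Passing to the limit in $|\ip{P_Eu}{Q_Fv}|\le\norm{P_EQ_F}\norm u\norm v$, we obtain
\[
\norm{P_EQ_F}\ge\sqrt{\eps_2(1-\eps_1)}+\frac{n-1}{n}\sqrt{\eps_1(1-\eps_2)}.
\]
Letting $n\to\infty$ proves $\norm{P_EQ_F}\ge\Phi(\eps_1,\eps_2)$ when $\eps_1+\eps_2\le1$.

If $\eps_1+\eps_2>1$, use the sets obtained for the densities $\eps_1$ and $1-\eps_1<\eps_2$. They are admissible, and $\Phi(\eps_1,1-\eps_1)=1$. The remaining assertions follow because $\norm{P_EQ_F}\le1$ always. \qed

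\begin{remark}
The sets $E$ and $F$ are symmetric, and all the $f_j$ are odd if $f_0$ is odd. For $\eps_1=\eps_2=1/2$ we have $u-v=(f_k-f_{k+2n})/\sqrt2$. The odd unit vector $\varphi=u/\norm u$ then satisfies
\[
\norm{\one_{E^c}\varphi}+\norm{\one_{F^c}\widehat\varphi}\le n^{-1/2}+o(1)
\qquad(k\to\infty).
\]
This recovers the odd counterexamples of \cite{WW26}, now with fixed sets.
\end{remark}

\begin{remark}\label{rem:general}
Let $r_1,r_2:\R^d\to(0,L]$ be continuous, and test the thinness of $E$ and $F$ on the balls $B(x,r_1(x))$ and $B(x,r_2(x))$, respectively. Theorem~\ref{thm:main} remains true. Replace $S_N$ by $S_N\times\R^{d-1}$ and $(-R,R)$ by $B(0,R)$, and require $R_j\ge R_{j-1}+2L$. Parts (i) and (ii) of Lemma~\ref{lem:osc} are proved as before, with boxes in place of intervals. For (iii), the test balls $B$ that meet $B(0,R)$ have radii at least some $r>0$. Applying \eqref{eq:disc} on lines parallel to the first axis gives
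\[
|(S_N\times\R^{d-1})\cap B|\le\Bigl(a+\frac{C_d}{Nr}\Bigr)|B|.
\]
The rest of the proof is unchanged. Thus no such radii, however fast they decay, give an uncertainty principle for all thin sets of density $1/2$.
\end{remark}

\section{Positive bounds from the harmonic oscillator}

In this section $0<\kappa\le1$, $M=1+8\pi\kappa$, and $w(x)=1+2\pi x^2$.

\subsection{A weighted inequality on thin sets}

\begin{lemma}\label{lem:thin}
If $E$ is $(\eps,\kappa)$-thin and $h$ is a Schwartz function, then
\[
\int_E|h|^2\le M\eps\int_\R\Bigl(|h|^2+\frac{|h'|^2}{2\pi w}\Bigr).
\]
\end{lemma}

\begin{proof}
For $n\ge0$, the point $\sqrt\kappa(\sqrt n+\sqrt{n+1})$ is at least $\kappa$, so the test interval centered there is $(2\sqrt{\kappa n},2\sqrt{\kappa(n+1)})$. These intervals and their reflections partition $\R$ up to a null set. On each such interval $J$ we have $|J|^2\le4\kappa$ and $|x||J|\le4\kappa$. Hence
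\begin{equation}\label{eq:tile}
|J|^2w(x)\le4\kappa+32\pi\kappa^2=4\kappa M,\qquad x\in J.
\end{equation}
By thinness and the fundamental theorem of calculus,
\[
\int_{E\cap J}|h|^2\le\eps|J|\sup_J|h|^2
\le\eps\int_J\bigl(|h|^2+2|J||h||h'|\bigr).
\]
By the arithmetic--geometric mean inequality and \eqref{eq:tile},
\[
2|J||h||h'|\le8\pi\kappa|h|^2+\frac{|J|^2|h'|^2}{8\pi\kappa}
\le(M-1)|h|^2+M\frac{|h'|^2}{2\pi w}.
\]
Summing over $J$ proves the lemma.
\end{proof}

\subsection{A Fourier-symmetric splitting}

\begin{proposition}\label{prop:split}
Let $E$ be $(\eps_1,\kappa)$-thin and let $F$ be $(\eps_2,\kappa)$-thin. Every $f\in L^2(\R)$ can be written as $f=h_1+h_2$ so that, with $t_i=\re\ip{h_i}{f}$,
\begin{equation}\label{eq:split}
\norm{h_i}^2\le t_i\quad(i=1,2),\qquad
\norm{P_Eh_1}^2\le M\eps_1t_1,\qquad
\norm{Q_Fh_2}^2\le M\eps_2t_2.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the space of polynomial multiples of $e^{-\pi x^2}$. It is spanned by the Hermite functions, which form an orthonormal basis of $L^2(\R)$ and are eigenfunctions of
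\[
H=2+2\pi x^2-\frac1{2\pi}\frac{\mathrm d^2}{\mathrm dx^2}
\]
with eigenvalues $3,5,7,\dots$; see \cite[Section~1.7]{Fol89}. Thus $H$ is a bijection of $\mathcal D$. For $f=Hg\in\mathcal D$, set
\[
h_1=wg,\qquad h_2=g-\frac{g''}{2\pi}.
\]
Substituting $g=h_1/w$ and integrating by parts twice, we find
\begin{align*}
\re\ip{h_1}{h_2}
&=\int\frac{|h_1|^2}{w}+\frac1{2\pi}\re\int h_1'\,\overline{(h_1/w)'}\\
&=\int\frac{|h_1'|^2}{2\pi w}
+\int\Bigl(\frac1w-\frac1{4\pi}\Bigl(\frac1w\Bigr)''\Bigr)|h_1|^2.
\end{align*}
The last integral is nonnegative, since $w''>0$ gives
\[
\frac1{4\pi}\Bigl(\frac1w\Bigr)''\le\frac{(w')^2}{2\pi w^3}=\frac{4(w-1)}{w^3}\le\frac1w.
\]
Consequently,
\[
t_1=\norm{h_1}^2+\re\ip{h_1}{h_2}\ge\int\Bigl(|h_1|^2+\frac{|h_1'|^2}{2\pi w}\Bigr).
\]
With Lemma~\ref{lem:thin}, this proves both bounds for $h_1$. The Fourier transform exchanges the two parts:
\[
\widehat h_2=w\widehat g,\qquad \widehat h_1=\widehat g-\frac{(\widehat g)''}{2\pi}.
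\]
The same computation therefore gives both bounds for $h_2$.

Finally, $\norm{h_i}^2\le t_i\le\norm{h_i}\norm f$ shows that the linear maps $f\mapsto h_i$ are contractions on $\mathcal D$. They extend to $L^2(\R)$, and \eqref{eq:split} persists by continuity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:positive}}

We may assume that $M\eps_1+M\eps_2<1$. Write $M\eps_1=\sin^2\alpha$ and $M\eps_2=\sin^2\beta$, where $\alpha,\beta>0$ and $\alpha+\beta<\pi/2$. Then $\Phi(M\eps_1,M\eps_2)=\sin(\alpha+\beta)$.

Let $E$ and $F$ be as in Proposition~\ref{prop:split}. Take a unit vector $f\in\Ran Q_F$, split it as in that proposition, and write $\norm{P_Ef}=\cos\theta$ with $0\le\theta\le\pi/2$. Since
\[
0\le t_2=\re\ip{Q_Fh_2}{f}\le\sqrt{t_2}\,\sin\beta,
\]
we have $t_1=1-t_2\ge\cos^2\beta>0$. By \eqref{eq:split}, there is $\gamma\in[0,\alpha]$ with
\[
\norm{P_Eh_1}=\sqrt{t_1}\sin\gamma,
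\qquad
\norm{P_{E^c}h_1}\le\sqrt{t_1}\cos\gamma.
\]
The Cauchy--Schwarz inequality on $E$ and on $E^c$ now gives
\[
t_1=\re\ip{h_1}{f}\le\sqrt{t_1}\,(\sin\gamma\cos\theta+\cos\gamma\sin\theta).
\]
Hence $\sin(\gamma+\theta)\ge\cos\beta$, which forces $\gamma+\theta\ge\pi/2-\beta$. It follows that $\theta\ge\pi/2-\alpha-\beta$, that is, $\norm{P_Ef}\le\sin(\alpha+\beta)$. Taking the supremum over $f$, $E$, and $F$ yields
\[
\Theta_\kappa(\eps_1,\eps_2)\le\Phi(M\eps_1,M\eps_2)<1.
\]
In particular, $\Theta_\kappa(\eps,\eps)<1$ whenever $2M\eps<1$, so $\eps_c(\kappa)\ge1/(2M)$. \qed

\end{document}
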